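\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Damping without smallness or regularity]{Inviscid damping and enhanced dissipation without smallness or regularity: overturning is the only obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Euler and Navier--Stokes equations on $\T\times\R$, and the Euler equations in a periodic channel, for all solutions whose vorticity is bounded and bounded away from zero with a fixed sign. This class contains large and rough perturbations of Couette flow. We prove that the non-shear part of the velocity is controlled, uniformly in the viscosity $\nu$, by the number of times that material line elements overturn. If they never overturn, inviscid damping holds at the optimal mean-square rate $t^{-1}$, and enhanced dissipation takes place on the time scale $\nu^{-1/3}$. A converse inequality also holds. For the Euler equations, this gives a necessary and sufficient condition for time-averaged inviscid damping. No smallness, derivative bound or spectral hypothesis is used.
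\end{abstract}
\maketitle

\section{Introduction}

\subsection{The equations and the overturning number}
Let $\T=\R/2\pi\mathbb Z$. The equations under study are
\begin{equation}\label{eq:NS}
\pa_tU+U\cdot\nabla U+\nabla P-\nu\Delta U=0,\qquad \nabla\cdot U=0 .
\end{equation}
They are posed either on the cylinder $D=\T\times\R$ with $\nu\ge0$, or in the channel $D=\T\times[0,1]$ with $\nu=0$ and impermeable walls. Our only quantitative assumption concerns the vorticity $W=\pa_xU^{(2)}-\pa_yU^{(1)}$:
\begin{equation}\label{eq:H}
0<m\le -W\le M .
\end{equation}
This condition is propagated by the equation. The Couette flow $(y,0)$ has $W=-1$, so \eqref{eq:H} allows every bounded perturbation $W_{in}=-1+\omega_{in}$ with $\sup\omega_{in}<1$. The case of positive $W$ follows by reflection.

Throughout, $P$ is periodic in $x$, the component $U^{(2)}$ has zero $x$-average, and the nonzero modes $U_{\neq}$ are given by the Biot--Savart law. For $\nu=0$, a solution is understood in the sense of Yudovich \cite{Yud}: the velocity is log-Lipschitz, and its flow preserves area and transports $W$. For $\nu>0$, we take $W$ smooth with bounded derivatives on the time interval considered. No constant will depend on these derivatives.

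We assume no decay in $y$, and therefore use a weight. On the cylinder, fix any $y_0\in\R$ and put
\begin{equation}\label{eq:chi}
\chi(y)=\frac1{\cosh((y-y_0)/R)},\qquad R=\frac{100M^2}{m^2}.
\end{equation}
In the channel, put $\chi=1$. We write $\|f\|_\chi^2=\int_D\chi|f|^2$.

Fix $T>0$. For $z\in D$, let $X_t(z)$, $0\le t\le T$, be the particle path that ends at $z$:
\begin{equation}\label{eq:path}
X_{T-s}=z-\int_0^sU(T-r,X_{T-r})\,dr+\sqrt{2\nu}\,B_s .
\end{equation}
Here $B$ is a planar Brownian motion, which is absent if $\nu=0$. Denote by $Y_t$ the second coordinate of $X_t$. Given a measurable unit vector field $v$ on $D$, the associated \emph{material line element} solves
\begin{equation}\label{eq:v}
\dot v_t=\nabla U(t,X_t)\,v_t,\qquad v_T=v(z).
\end{equation}
We write $v_t=|v_t|(\cos\rho_t,-\sin\rho_t)$ with $\rho_t$ continuous in $t$. Thus $\rho_t$ is the clockwise angle from the horizontal.

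For $\alpha\in[\frac\pi4,\frac{3\pi}4]$, we count the passages of the element through the steep direction $\alpha$:
\begin{equation}\label{eq:N}
\cN_T(v,\alpha)=\E\int_D\ \sum_{0<t<T,\ \rho_t\in\alpha+\pi\mathbb Z}\chi(Y_t)\ dz,
\qquad \cN_T=\inf_{v,\alpha}\cN_T(v,\alpha).
\end{equation}
We call $\cN_T$ the \emph{overturning number}. It vanishes as soon as there is one field of material line elements that is never vertical for $0<t<T$. This is the case for shear flows. In a steady vortex, on the other hand, the elements keep turning and $\cN_T$ grows linearly.

\subsection{Historical comments}
Kelvin \cite{Kel} solved the linearization of \eqref{eq:NS} at Couette flow. His formula shows that the non-shear velocity decays like $t^{-1}$ (inviscid damping), and that the nonzero modes of the vorticity disappear by time $\nu^{-1/3}$ (enhanced dissipation).

In periodic geometry, the nonlinear theory is perturbative. Bedrossian and Masmoudi \cite{BM} obtained inviscid damping for small Gevrey data. Their result was extended to channels and to spectrally stable monotone flows in \cite{IJ1,IJ2,MZ2}, and to vorticity reaching the walls in \cite{HIZ}. For $\nu>0$, the size of the data may be independent of $\nu$ in a sufficiently regular Gevrey class \cite{BMV}. It may be of order $\nu^{1/3}$ in Sobolev spaces \cite{MZ1}; see \cite{Low} for low regularity. Li, Masmoudi and Zhao \cite{LMZ} connected the two regimes. They proved stability for data of size $\varepsilon\nu^\beta$ in Gevrey-$\frac1s$, with $s=\frac{1-3\beta}{2-3\beta}$. Their paper also discusses the problem of finding the optimal hypothesis under which the two decay mechanisms survive, and that problem is our starting point.

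Some hypothesis is needed. There are non-shear steady states and traveling waves close to Couette flow in low Sobolev norms \cite{LZ,CL}, and echoes cause norm inflation below Gevrey-$2$ \cite{DM}. Guo and Luo \cite{GL1,GL2} proved damping for small bounded vorticity in domains that are unbounded in $x$. Their mechanism is the evacuation of vorticity, which is not available when $x$ is periodic.

We replace the conditions on size and regularity by a single geometric quantity, and we show that this quantity also satisfies a converse bound.

\begin{theorem}\label{thm:main}
Let $0<m\le M$. There is a constant $C=C(m,M)$ such that the following holds whenever $T\ge1$, $0\le\nu\le1/T$, and $U$ is a solution on $[0,T]$ satisfying \eqref{eq:H}.

\noindent 1. Inviscid damping. For $0\le t_1\le t_2\le T$,
\begin{equation}\label{eq:ID}
\int_{t_1}^{t_2}\|\pa_xU(t)\|_\chi^2\,dt\le C\Big(\frac1{1+t_1}+\frac1{1+T-t_2}+\cN_T\Big).
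\end{equation}
2. Enhanced dissipation. If $\nu>0$, then
\begin{equation}\label{eq:ED}
\frac1T\int_{T/3}^{2T/3}\|W_{\neq}(t)\|_\chi^2\,dt\le \frac{C\,(1+T\cN_T)^{3/4}}{(\nu T^3)^{1/2}} .
\end{equation}
3. Converse bound.
\begin{equation}\label{eq:conv}
\cN_T\le C+CT\Big(\frac1T\int_0^T\|\pa_xU(t)\|_\chi^2\,dt\Big)^{1/4}.
\end{equation}
\end{theorem}

For inviscid flows we can let $T\to\infty$.

\begin{theorem}\label{thm:euler}
Let $\nu=0$, and let $U$ be a solution on $[0,\infty)$ satisfying \eqref{eq:H}.

\noindent 1. Characterization. As $T\to\infty$,
\[
\frac1T\int_0^T\|\pa_xU\|_\chi^2\,dt\to0\quad\text{if and only if}\quad \frac{\cN_T}{T}\to0 .
\]
2. Convergence. If $\sup_T\cN_T<\infty$, then $U(t)$ converges locally uniformly to a shear flow $(U_\infty(y),0)$.

\noindent 3. Universal rate. If $\cN_T=0$ for all $T$, then
\begin{equation}\label{eq:rate}
\int_t^\infty\|\pa_xU\|_\chi^2\,dt'\le\frac{C}{1+t}.
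\end{equation}
In the channel we also have $\|U(t)-(U_\infty,0)\|_{L^2}\le C(1+t)^{-1/2}$. The constants depend only on $m$ and $M$.

\noindent 4. Rigidity. If $U$ is defined for all $t\in\R$ and carries a field of material line elements that is never vertical, then $U$ is a stationary shear flow.
\end{theorem}

\begin{remark}
Since $\|U_{\neq}\|_\chi\le\|\pa_xU\|_\chi$, estimate \eqref{eq:rate} is the decay $U_{\neq}=O(t^{-1})$ in mean square. Kelvin waves of any amplitude less than one show that this rate and the time scale in \eqref{eq:ED} are optimal. They also show that $\cN_T$ cannot be dropped from \eqref{eq:ID}. The theorem is false without a sign condition on $W$. These examples are in Section \ref{sec:ex}.
\end{remark}

\begin{remark}
The solutions constructed in \cite{LMZ} have $\cN_T=0$; see Proposition \ref{prop:barrier}. By Theorem \ref{thm:main}, this property alone forces the two decay mechanisms to act at the linear time scales, whatever the size and the regularity of the data. Conversely, suppose that the left side of \eqref{eq:ED} is at least $\delta^2$. Then $1+T\cN_T\gtrsim\delta^{8/3}\nu^{2/3}T^2$. Hence nonzero modes of a fixed size can outlive the time $\nu^{-1/3}$ only if the fluid overturns.
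\end{remark}

\begin{remark}
Our results are criteria: they do not read off $\cN_T$ from the initial datum. In particular, we do not settle whether a perturbation that is small in $H^s$, $s>\frac32$, can fail to damp. Nor do we recover the finer conclusions of the Gevrey theory, namely the rate $t^{-2}$ for $U^{(2)}$, exponential viscous decay, and scattering of the vorticity.
\end{remark}

\subsection{The mechanism}
In the flow $(y,0)$, the slope $s=\tan\rho$ of a line element satisfies $\dot s=s^2$. An element that does not become vertical during $(0,T)$ must therefore obey
\[
-\frac1t\le s(t)\le\frac1{T-t}.
\]
We show that a weighted average of the angles satisfies a Riccati inequality of the same form for every solution with \eqref{eq:H}. The derivative of this average controls $\|\pa_xU\|_\chi^2$, and each overturning produces a bounded jump.

The use of an averaged Riccati equation is Hopf's idea \cite{Hopf}; see \cite{BP} for its version for Newton's equations. Average rotation of tangent vectors was studied by Ruelle \cite{Rue}. The closest work that we know in fluid mechanics is that of Alazard and Said \cite{AS}. On $\T^2$, they derived a virial identity for the rotation angle in the polar decomposition of the flow gradient, in their proof of generic small-scale creation. Our identity \eqref{eq:id1} below is in the same spirit. By itself it does not control the non-shear velocity. We combine it with a second identity, \eqref{eq:id2}, and this combination closes the Riccati inequality.

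The noisy paths \eqref{eq:path} are those of stochastic Lagrangian formulations such as \cite{CI}. Twisting near stable steady states is studied in \cite{DEJ}. Part 4 of Theorem \ref{thm:euler} is a time-dependent relative of the rigidity theorems for steady flows in \cite{HN,GXX,DN}.

\subsection{Notation and conventions}
We write $\langle f\rangle$ for the average of $f$ in $x$, and $f_{\neq}=f-\langle f\rangle$. The letters $C,c_0,C_1,C_2$ denote positive constants depending only on $m$ and $M$, and $\lesssim$ refers to such constants. We set
\[
w=-W,\qquad h=\frac{2w}{m}-1\in\Big[1,\frac{2M}m\Big],\qquad L=\pa_t+U\cdot\nabla-\nu\Delta .
\]
Thus $Lw=Lh=0$. The following elementary facts will be used often:
\begin{equation}\label{eq:basic}
|\chi'|\le\frac\chi R,\qquad|\chi''|\le\frac{\chi}{R^2},\qquad
\|U_{\neq}\|_\chi\le\|\pa_xU\|_\chi,\qquad
\|U_{\neq}\|_{L^\infty}+\|\nabla U\|_\chi\le C .
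\end{equation}
The third is Poincar\'e's inequality in $x$, and the fourth is the standard elliptic estimate for bounded vorticity. Note that $U^{(2)}=U^{(2)}_{\neq}$.

For each realization of $B$, the map $z\mapsto X_t(z)$ preserves area. Hence
\begin{equation}\label{eq:area}
\E\int_Df(X_t)\,dz=\int_Df .
\end{equation}
When $\nu=0$, the matrix $\nabla U$ need not be bounded. However, \eqref{eq:basic}, \eqref{eq:area} and Fubini's theorem show that $t\mapsto\nabla U(t,X_t)$ is integrable on $[0,T]$ for almost every $z$. So \eqref{eq:v} has a unique solution for almost every $z$, and $\rho_t$ is absolutely continuous. Under the sign $\E\int_D\cdot\,dz$, Eulerian quantities are always evaluated at $(t,X_t)$.

\section{Proof of Theorem \ref{thm:main}}
We state three propositions and deduce the theorem from them. They are proved in Sections \ref{sec:lyap} and \ref{sec:count}.

\subsection{The reduced angle}
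Fix $v$ and $\alpha$ with $\cN_T(v,\alpha)<\infty$. Along each path, $\chi(Y_t)$ is bounded below. Therefore almost every line element passes through the direction $\alpha$ only finitely many times.

Away from these times, let $\sigma_t$ be the representative of $\rho_t$ modulo $\pi$ in $(\alpha-\pi,\alpha)$. Extend $\sigma$ so that it is left-continuous on $(0,T]$ and continuous at $0$. Then $\dot\sigma=\dot\rho$ between the passages, and each jump of $\sigma$ has size at most $\pi$. Since $|\sigma_t|\le\frac{3\pi}4$, we have
\begin{equation}\label{eq:sigma}
|\sigma_t|\le4|\sin\rho_t| .
\end{equation}
With $\tau_t=v_t/|v_t|$, define
\[
\cL(t)=\E\int_D\chi\,h\,\sigma_t\,dz,\qquad
\cE(t)=\E\int_D\chi\,\big(|\nabla U\,\tau_t|^2+|\pa_xU|^2\big)\,dz .
\]
By \eqref{eq:area}, $\cE\ge\|\pa_xU\|_\chi^2$.

\subsection{Main estimates}
\begin{proposition}\label{prop:mono}
We have $|\cL|\le C$, and $\cL^2\le C\cE$ for almost every $t$. Moreover, there is an absolutely continuous function $F$ on $[0,T]$ such that
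\[
F'\ge\frac{\cE}{2M},\qquad |F-\cL|\le C\big(\cN_T(v,\alpha)+\nu+\nu^2T\big).
\]
\end{proposition}

\begin{proposition}\label{prop:visc}
Let $\nu>0$ and $Z=\frac12\|W\|_\chi^2$. Then $0\le Z\le C$, and
\begin{align}
Z'+\nu\|\nabla W\|_\chi^2&\le C\big(\nu+\|\pa_xU\|_\chi\big),\label{eq:ens}\\
\|W_{\neq}\|_\chi^2&\le C\|\pa_xU\|_\chi\big(1+\|\nabla W\|_\chi\big).\label{eq:interp}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:count}
Let $K=\frac1T\int_0^T\|\pa_xU\|_\chi^2\,dt$ and $\nu T\le1$. For every measurable unit field $v$,
\[
\int_{\pi/4}^{3\pi/4}\cN_T(v,\alpha)\,d\alpha\le C\big(1+TK^{1/4}\big).
\]
\end{proposition}

\subsection{Conclusion of the proof}
Proposition \ref{prop:count} gives \eqref{eq:conv} at once. In particular, $\cN_T$ is finite.

To prove \eqref{eq:ID}, fix $v,\alpha$ with $\cN_T(v,\alpha)<\infty$. Since $\nu+\nu^2T\le2/T$, Proposition \ref{prop:mono} gives
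\[
|F-\cL|\le n:=C\Big(\cN_T(v,\alpha)+\frac1T\Big).
\]
It follows that $|F|\le n+C$ and
\[
F'\ge c_0\cL^2\ge c_0\big(|F|-n\big)_+^2 .
\]
By Lemma \ref{lem:ode},
\[
-F(t_1)\le n+\frac{C}{1+t_1},\qquad F(t_2)\le n+\frac{C}{1+T-t_2}.
\]
On the other hand,
\[
\int_{t_1}^{t_2}\|\pa_xU\|_\chi^2\,dt\le2M\big(F(t_2)-F(t_1)\big).
\]
We use $1/T\le2/(1+t_1)$ and take the infimum over $v$ and $\alpha$. This proves \eqref{eq:ID}.

Finally, let $\nu>0$, $I=[T/3,2T/3]$ and $Q=1+T\cN_T$. By \eqref{eq:ID},
\[
\int_I\|\pa_xU\|_\chi^2\,dt\lesssim\frac QT .
\]
Integrating \eqref{eq:ens} over $I$ and applying the Cauchy--Schwarz inequality, we get
\[
\nu\int_I\|\nabla W\|_\chi^2\,dt\lesssim1+\nu T+Q^{1/2}\lesssim Q^{1/2}.
\]
Then \eqref{eq:interp} and $T\le1/\nu$ give
\[
\int_I\|W_{\neq}\|_\chi^2\,dt\lesssim\Big(\frac QT\Big)^{1/2}\Big(T+\frac{Q^{1/2}}\nu\Big)^{1/2}\lesssim\frac{Q^{3/4}}{(\nu T)^{1/2}} .
\]
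Dividing by $T$ yields \eqref{eq:ED}. \qed

\section{Rotation and strain}
\subsection{Pointwise identities}
By incompressibility,
\begin{equation}\label{eq:abc}
\nabla U=\begin{pmatrix}a&b\\ c&-a\end{pmatrix},\qquad
\pa_xU=(a,c),\qquad w=b-c .
\end{equation}

\begin{lemma}\label{lem:alg}
Let $\tau=(\cos\rho,-\sin\rho)$ be the direction of a material line element, and put $e=|\nabla U\tau|^2+|\pa_xU|^2$. Then
\begin{align}
|\dot\rho-w\sin^2\rho|&\le|\pa_xU|,\label{eq:rho}\\
h\dot\rho&\ge\frac eM+\frac2m\det\nabla U+\pa_xU^{(2)},\label{eq:key}\\
m^2\sin^2\rho&\le3e.\label{eq:coer}
\end{align}
\end{lemma}

\begin{proof}
We have $\nabla U\tau=(a\cos\rho-b\sin\rho,\ c\cos\rho+a\sin\rho)$. Its component along $d\tau/d\rho=(-\sin\rho,-\cos\rho)$ is
\begin{equation}\label{eq:rhodot}
\dot\rho=b\sin^2\rho-c\cos^2\rho-a\sin2\rho
=w\sin^2\rho-c\cos2\rho-a\sin2\rho .
\end{equation}
This gives \eqref{eq:rho}. Next,
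\[
|\nabla U\tau|^2=a^2+c^2\cos^2\rho+b^2\sin^2\rho-aw\sin2\rho,\qquad \det\nabla U=-a^2-bc .
\]
Adding these two expressions and comparing with \eqref{eq:rhodot}, we find
\begin{equation}\label{eq:id1}
w\dot\rho=|\nabla U\tau|^2+\det\nabla U .
\end{equation}
We also have $\det\nabla U=-wc-|\pa_xU|^2$. Since $w\ne0$, it follows that
\begin{equation}\label{eq:id2}
\dot\rho=\frac{|\nabla U\tau|^2-|\pa_xU|^2}{w}-\pa_xU^{(2)} .
\end{equation}
Multiply \eqref{eq:id1} by $2/m$ and subtract \eqref{eq:id2}:
\[
h\dot\rho=\Big(\frac2m-\frac1w\Big)|\nabla U\tau|^2+\frac1w|\pa_xU|^2+\frac2m\det\nabla U+\pa_xU^{(2)} .
\]
By \eqref{eq:H}, the first two coefficients are both at least $1/M$. This proves \eqref{eq:key}.

The first component of $\nabla U\tau$ gives $|b\sin\rho|\le|\nabla U\tau|+|a|$. Therefore
\[
m|\sin\rho|\le|(b-c)\sin\rho|\le|\nabla U\tau|+|a|+|c|\le\sqrt{3e},
\]
which is \eqref{eq:coer}.
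\end{proof}

\subsection{The divergence terms}
The last two terms in \eqref{eq:key} almost disappear after integration.

\begin{lemma}\label{lem:null}
We have $\int_D\chi\,\pa_xU^{(2)}=0$ and
\[
\int_D\chi\det\nabla U=-\frac12\int_D\chi''\,|U^{(2)}|^2 .
\]
\end{lemma}

\begin{proof}
The first identity holds because $\chi$ does not depend on $x$. For the second, write $U=(-\psi_y,\psi_x)$ with $\psi=\sum_k\psi_k(y)e^{ikx}$. Then $\det\nabla U=\psi_{xx}\psi_{yy}-\psi_{xy}^2$, and Parseval's identity gives
\[
\int_\T\det\nabla U\,dx=-2\pi\sum_{k\ne0}k^2\big(\operatorname{Re}(\overline{\psi_k}\psi_k'')+|\psi_k'|^2\big)
=-\pi\sum_{k\ne0}k^2\big(|\psi_k|^2\big)'' .
\]
Since $\|\nabla^2\psi\|_\chi<\infty$, we may multiply by $\chi$ and integrate term by term. Now integrate by parts twice. No boundary terms arise. Indeed, in the channel $\psi_k$ vanishes on the walls for $k\neq0$. On the cylinder, $\psi_k$ and $\psi_k'$ are bounded for $k\ne0$, while $\chi$ and $\chi'$ tend to zero. To finish, use $2\pi\sum_k k^2|\psi_k|^2=\int_\T|U^{(2)}|^2dx$.
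\end{proof}

\section{The Lyapunov functional}\label{sec:lyap}

\subsection{A transport formula}
\begin{lemma}\label{lem:ito}
Let $f=\chi$ or $f=\chi h$. Let $G_t$ be either $g(\rho_t)$, with $g$ smooth and $\pi$-periodic, or the reduced angle $\sigma_t$. Then
\begin{equation}\label{eq:ito}
\Big[\E\int_DfG_t\,dz\Big]_{t=0}^{t=t_1}
=\int_0^{t_1}\E\int_D\big(f\dot G_t+(Lf)\,G_t\big)\,dz\,dt+J(t_1).
\end{equation}
In the first case $J=0$. In the second case $|J|\le C\cN_T(v,\alpha)$. Here
\begin{equation}\label{eq:Lf}
L\chi=\chi'U^{(2)}-\nu\chi'',\qquad
L(\chi h)=\chi'U^{(2)}h-\nu\big(\chi''h+2\chi'\pa_yh\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\nu=0$, then $h$ is constant along almost every path, and $\frac d{dt}\chi(Y_t)=\chi'U^{(2)}$. So \eqref{eq:ito} is the product rule along paths, integrated in $z$. The term $J(t_1)$ is the integral of the sum of the jumps of $fG$ before time $t_1$.

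If $\nu>0$, put $s=T-t$. By \eqref{eq:path} and It\^o's formula,
\[
d\,f(T-s,X_{T-s})=-Lf\,ds+\sqrt{2\nu}\,\nabla f\cdot dB_s .
\]
Because $v_T$ is prescribed, the process $s\mapsto G_{T-s}$ is adapted to the augmented filtration of $B$. It is bounded, right-continuous and of finite variation. As $f(T-s,X_{T-s})$ is continuous, the product rule has no covariation term. The stochastic integral has a bounded integrand, so its expectation is zero. Taking expectations and integrating in $z$ gives \eqref{eq:ito}.

In both cases, the use of Fubini's theorem is justified by \eqref{eq:basic}, \eqref{eq:area} and the bound $|\dot\rho|\le|\nabla U|$. Each jump of $f\sigma$ has size at most $2\pi Mm^{-1}\chi(Y_t)$, which gives the estimate of $J$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:visc}}
The bound on $Z$ follows from \eqref{eq:H}. Testing $LW=0$ with $\chi W$ gives
\[
Z'+\nu\|\nabla W\|_\chi^2=\frac12\int_D\big(\nu\chi''+\chi'U^{(2)}\big)W^2 .
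\]
This implies \eqref{eq:ens}, by \eqref{eq:basic}. Since $W_{\neq}=\pa_xU^{(2)}-\pa_yU^{(1)}_{\neq}$, we also have
\[
\|W_{\neq}\|_\chi^2=\int_D\chi WW_{\neq}
=\int_D\big(U^{(1)}_{\neq}\,\pa_y(\chi W)-\chi\,U^{(2)}\pa_xW\big).
\]
This implies \eqref{eq:interp}. \qed

\subsection{Proof of Proposition \ref{prop:mono}}
The bound $|\cL|\le C$ is clear. By \eqref{eq:sigma} and \eqref{eq:coer},
\begin{equation}\label{eq:sigE}
\Big(\E\int_D\chi\sigma_t^2\,dz\Big)^{1/2}\le\frac7m\,\cE^{1/2}.
\end{equation}
Since $\chi$ is integrable, the Cauchy--Schwarz inequality gives $\cL^2\le C\cE$.

Apply Lemma \ref{lem:ito} with $f=\chi h$ and $G=\sigma$. It shows that $\cL-J$ is absolutely continuous, with
\[
(\cL-J)'=\E\int_D\chi h\dot\rho\,dz+\E\int_D\chi'U^{(2)}h\sigma\,dz
-\nu\,\E\int_D(\chi''h+2\chi'\pa_yh)\sigma\,dz .
\]
Call these three terms $\mathrm I$, $\mathrm{II}$ and $\mathrm{III}$.

\emph{Term $\mathrm I$.} By \eqref{eq:key}, \eqref{eq:area} and Lemma \ref{lem:null},
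\[
\mathrm I\ge\frac{\cE}M-\frac1{mR^2}\|U^{(2)}\|_\chi^2\ge\Big(1-\frac1{100}\Big)\frac\cE M .
\]

\emph{Term $\mathrm{II}$.} By \eqref{eq:basic}, \eqref{eq:sigE} and the choice of $R$,
\[
|\mathrm{II}|\le\frac{2M}{mR}\,\|U^{(2)}\|_\chi\cdot\frac7m\,\cE^{1/2}
\le\frac{14M}{m^2R}\,\cE=\frac{14}{100}\,\frac\cE M .
\]
If $\nu=0$, there is no third term, and we take $F=\cL-J$.

\emph{Term $\mathrm{III}$.} If $\nu>0$, then \eqref{eq:sigE} and Young's inequality give
\[
|\mathrm{III}|\le C\nu\big(1+\|\nabla W\|_\chi\big)\cE^{1/2}
\le\frac{\cE}{4M}+C_1\nu^2\big(1+\|\nabla W\|_\chi^2\big).
\]
By \eqref{eq:ens},
\[
C_1\nu^2\big(1+\|\nabla W\|_\chi^2\big)\le-C_1\nu Z'+C\nu^2+C\nu\cE^{1/2}
\le-C_1\nu Z'+C_2\nu^2+\frac{\cE}{10M}.
\]

Adding the estimates of the three terms, we see that
\[
F=\cL-J-C_1\nu Z+C_2\nu^2t
\]
satisfies $F'\ge\cE/(2M)$. The bound on $F-\cL$ follows from the bounds on $J$ and $Z$. \qed

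\section{The number of overturnings}\label{sec:count}
We prove Proposition \ref{prop:count}. The idea is that a line element can leave a small neighborhood of the horizontal direction only slowly, unless $\pa_xU$ is large.

Let $0<\delta\le1$. Choose a smooth $\pi$-periodic function $\zeta$ such that $0\le\zeta\le1/\delta$, $\int_0^\pi\zeta=1$, and $\zeta$ is supported in $[-\delta,\delta]+\pi\mathbb Z$. Put
\[
g(\rho)=\int_0^\rho(1-\pi\zeta).
\]
Then $g$ is $\pi$-periodic and $|g|\le\pi$. Since $\zeta\sin^2\rho\le\delta$, inequality \eqref{eq:rho} gives
\[
g'(\rho)\dot\rho\ge m\sin^2\rho-\pi M\delta-\Big(1+\frac\pi\delta\Big)|\pa_xU| .
\]
We apply Lemma \ref{lem:ito} with $f=\chi$ and $G=g(\rho)$. By \eqref{eq:basic} and \eqref{eq:Lf}, $\int_D|L\chi|\lesssim\nu+\|\pa_xU\|_\chi$. We also have $\int_0^T\|\pa_xU\|_\chi\,dt\le TK^{1/2}$ and $\nu T\le1$. Hence
\[
S:=\int_0^T\E\int_D\chi\sin^2\rho_t\,dz\,dt\lesssim1+T\delta+\frac{TK^{1/2}}\delta .
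\]
By \eqref{eq:basic}, $K\le C$. Take $\delta=\min\{1,K^{1/4}\}$, or let $\delta\to0$ if $K=0$. We obtain $S\lesssim1+TK^{1/4}$.

The one-dimensional area formula for the absolutely continuous function $t\mapsto\rho_t$, followed by \eqref{eq:rho}, now gives
\begin{align*}
\int_{\pi/4}^{3\pi/4}\cN_T(v,\alpha)\,d\alpha
&=\int_0^T\E\int_D\chi\,|\dot\rho_t|\,\mathbf 1_{\{\sin^2\rho_t\ge1/2\}}\,dz\,dt\\
&\le MS+CTK^{1/2}\lesssim1+TK^{1/4}.
\end{align*}
This proves the proposition. \qed

\section{Proof of Theorem \ref{thm:euler}}

\subsection{Characterization and rigidity}
Part 1 follows from \eqref{eq:conv} and from \eqref{eq:ID} with $t_1=0$, $t_2=T$.

For part 4, apply \eqref{eq:ID} on the time interval $[-T,T]$, where the overturning number is zero. This gives
\[
\int_{-T/2}^{T/2}\|\pa_xU\|_\chi^2\,dt\le\frac CT .
\]
Letting $T\to\infty$, we get $\pa_xU=0$, and so $U^{(2)}=0$. The flow is then stationary, because the $x$-average of \eqref{eq:NS} reads
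\begin{equation}\label{eq:mean}
\pa_t\langle U^{(1)}\rangle+\pa_y\langle U^{(1)}_{\neq}U^{(2)}\rangle=0 .
\end{equation}

\subsection{Convergence to a shear flow}
Suppose that $\sup_T\cN_T<\infty$. By \eqref{eq:ID}, $\|\pa_xU\|_\chi^2$ is integrable on $(0,\infty)$.

Let $\varphi(y)$ be smooth and compactly supported in the interior. By \eqref{eq:mean}, the time derivative of $\int\langle U^{(1)}\rangle\varphi\,dy$ is bounded by $C_\varphi\|\pa_xU\|_\chi^2$. So this integral has a limit as $t\to\infty$. The functions $\langle U^{(1)}\rangle(t)$ are $M$-Lipschitz in $y$, and therefore they converge locally uniformly to some $U_\infty$. In particular, $U$ is bounded on compact sets, uniformly in time.

Now let $\varphi(x,y)$ be a test function with $\langle\varphi\rangle=0$, and put $I(t)=\int_DW\varphi$. Integration by parts gives $|I|\le C_\varphi\|\pa_xU\|_\chi$, so $I\in L^2(0,\infty)$. Moreover, $I'=\int_DW\,U\cdot\nabla\varphi$ is bounded. Hence $I(t)\to0$.

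Thus $W_{\neq}(t)\to0$ weakly-$*$ in $L^\infty$. The Biot--Savart kernel of the nonzero modes is integrable, and the fields $U_{\neq}(t)$ are equicontinuous. It follows that $U_{\neq}(t)\to0$ locally uniformly. This proves part 2.

\subsection{The rate}
Suppose that $\cN_T=0$ for all $T$. To obtain \eqref{eq:rate}, take $t_1=t$ and $t_2=T/2$ in \eqref{eq:ID}, and let $T\to\infty$.

In the channel, conservation of energy and \eqref{eq:mean} give
\[
\Big|\frac d{dt}\|U_{\neq}\|_{L^2}^2\Big|
=2\Big|\int_D\pa_y\langle U^{(1)}\rangle\,U^{(1)}_{\neq}U^{(2)}\Big|\le M\|\pa_xU\|_{L^2}^2 .
\]
Since $U_{\neq}\to0$, we deduce from \eqref{eq:rate} that $\|U_{\neq}(t)\|_{L^2}^2\lesssim(1+t)^{-1}$.

For the mean flow, put $\Psi(t,y)=\int_0^y\big(\langle U^{(1)}\rangle(t)-U_\infty\big)\,dy'$. By \eqref{eq:mean},
\[
\Psi(t,y)=\int_t^\infty\langle U^{(1)}_{\neq}U^{(2)}\rangle(t',y)\,dt' .
\]
So $\Psi$ vanishes on both walls, and $\|\Psi(t)\|_{L^1}\lesssim(1+t)^{-1}$. Since $|\pa_y^2\Psi|\le M$, we obtain
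\[
\int_0^1|\pa_y\Psi|^2\,dy=-\int_0^1\Psi\,\pa_y^2\Psi\,dy\lesssim(1+t)^{-1}.
\]
This proves part 3. \qed

\section{Examples}\label{sec:ex}

\subsection{The perturbative regime}
\begin{proposition}\label{prop:barrier}
Let $U$ be a smooth solution satisfying \eqref{eq:H}, and let $0<\kappa\le\min\{m,\frac1{20(M+1)}\}$. Suppose that
\begin{equation}\label{eq:pw}
|\pa_xU^{(1)}|\le\frac{\kappa}{1+t},\qquad|\pa_xU^{(2)}|\le\frac\kappa{(1+t)^2}
\end{equation}
on $[0,T]\times D$. Then $\cN_T=0$.
\end{proposition}

\begin{proof}
Take $v=(1,0)$ and put $q=(1+t)\tan\rho_t$, so that $q(T)=0$. In the notation \eqref{eq:abc}, equation \eqref{eq:rhodot} becomes
\[
(1+t)\dot q=q+bq^2-2a(1+t)q-c(1+t)^2,\qquad 0\le b\le M+\kappa .
\]
At $q=4\kappa$, the right side is at least $3\kappa-8\kappa^2>0$. At $q=-4\kappa$, it is at most $-3\kappa+8\kappa^2+16\kappa^2(M+\kappa)<0$. Going backward from $T$, we therefore have $|q|<4\kappa$ along every path. So the line element is never vertical.
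\end{proof}

In the notation of \cite{LMZ}, one has $\pa_xU^{(2)}=\pa_z^2\phi$ and $\pa_xU^{(1)}=-v'(\pa_v-t\pa_z)\pa_z\phi$. The elliptic estimate \cite[Lemma 4.1]{LMZ}, together with the uniform bounds proved there, gives \eqref{eq:pw} with $\kappa=O(\varepsilon)$. Hence those solutions do not overturn.

\subsection{Optimality}
For $0<A<1$ and $\nu\ge0$, the Kelvin wave
\[
W=-1+A(t)\cos(x-ty),\qquad A(t)=Ae^{-\nu(t+t^3/3)},
\]
is an exact solution on the cylinder. It satisfies \eqref{eq:H} with $m=1-A$ and $M=1+A$. The perturbation of the velocity depends on position only through $x-ty$. Therefore $v_t=(t,1)$ solves \eqref{eq:v}, up to a constant factor, along every path. This vector is not vertical for $t>0$, so $\cN_T=0$. We compute
\[
|\pa_xU|^2=\frac{A(t)^2\cos^2(x-ty)}{1+t^2}.
\]
For $\nu=0$, the left side of \eqref{eq:rate} is thus comparable to $(1+t)^{-1}$. For $\nu>0$, the nonzero modes remain comparable to $A$ until time $\nu^{-1/3}$. Hence neither the rate nor the time scale can be improved.

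Now take $\nu=0$ and replace $t$ by $t-T/2$. Each element becomes vertical exactly once, so $\cN_T\lesssim1$. The integral of $\|\pa_xU\|_\chi^2$ over $[T/3,2T/3]$ stays bounded below as $T\to\infty$. So the term $\cN_T$ in \eqref{eq:ID} is needed.

Finally, $U=(0,e^{-\nu t}\sin x)$ solves \eqref{eq:NS} on the cylinder, and its vorticity changes sign. The first component of any line element is constant, so there is no overturning. Yet the flow does not decay on times $T\ll1/\nu$. Thus Theorem \ref{thm:main} fails without a sign condition.

\appendix
\section{A Riccati inequality}
\begin{lemma}\label{lem:ode}
Let $n\ge0$ and $c_0>0$. Let $F$ be absolutely continuous on $[0,T]$, with $F'\ge c_0(|F|-n)_+^2$ almost everywhere. Then
\[
-n-\frac1{c_0t}\le F(t)\le n+\frac1{c_0(T-t)},\qquad0<t<T .
\]
\end{lemma}

\begin{proof}
The function $F$ is nondecreasing. Suppose that $F(t)>n$. Then $G=F-n$ is positive on $[t,T]$, and $(1/G)'\le-c_0$ there. Hence $1/G(t)\ge c_0(T-t)$, which is the upper bound. The lower bound follows by applying this to $t\mapsto-F(T-t)$.
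\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} T. Alazard and A. R. Said, \emph{Generic small-scale creation in the two-dimensional Euler equation}, arXiv:2603.13079.

\bibitem{BM} J. Bedrossian and N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. IH\'ES 122 (2015), 195--300.

\bibitem{BMV} J. Bedrossian, N. Masmoudi and V. Vicol, \emph{Enhanced dissipation and inviscid damping in the inviscid limit of the Navier--Stokes equations near the two dimensional Couette flow}, Arch. Ration. Mech. Anal. 219 (2016), 1087--1159.

\bibitem{BP} M. Bialy and L. Polterovich, \emph{Hopf-type rigidity for Newton equations}, Math. Res. Lett. 2 (1995), 695--700.

\bibitem{CL} \'A. Castro and D. Lear, \emph{Traveling waves near Couette flow for the 2D Euler equation}, Comm. Math. Phys. 400 (2023).

\bibitem{CI} P. Constantin and G. Iyer, \emph{A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations}, Comm. Pure Appl. Math. 61 (2008), 330--345.

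\bibitem{DM} Y. Deng and N. Masmoudi, \emph{Long time instability of the Couette flow in low Gevrey spaces}, arXiv:1803.01246.

\bibitem{DEJ} T. D. Drivas, T. M. Elgindi and I.-J. Jeong, \emph{Twisting in Hamiltonian flows and perfect fluids}, arXiv:2305.09582.

\bibitem{DN} T. D. Drivas and M. Nualart, \emph{A geometric characterization of steady laminar flow}, arXiv:2410.18946.

\bibitem{GXX} C. Gui, C. Xie and H. Xu, \emph{On a classification of steady solutions to two-dimensional Euler equations}, arXiv:2405.15327.

\bibitem{GL1} D. Guo and X. Luo, \emph{Asymptotic stability of shear flows for 2D Euler equations at Yudovich regularity}, arXiv:2603.20065.

\bibitem{GL2} D. Guo and X. Luo, \emph{Inviscid damping without derivatives near Couette flow}, arXiv:2608.24840.

\bibitem{HN} F. Hamel and N. Nadirashvili, \emph{Shear flows of an ideal fluid and elliptic equations in unbounded domains}, Comm. Pure Appl. Math. 70 (2017), 590--608.

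\bibitem{HIZ} S. He, S. Iyer and W. Zhao, \emph{Nonlinear inviscid damping of Couette flow with vorticity perturbations supported up to the boundary}, arXiv:2610.29975.

\bibitem{Hopf} E. Hopf, \emph{Closed surfaces without conjugate points}, Proc. Natl. Acad. Sci. USA 34 (1948), 47--51.

\bibitem{IJ1} A. D. Ionescu and H. Jia, \emph{Inviscid damping near the Couette flow in a channel}, Comm. Math. Phys. 374 (2020), 2015--2096.

\bibitem{IJ2} A. D. Ionescu and H. Jia, \emph{Nonlinear inviscid damping near monotonic shear flows}, arXiv:2001.03087.

\bibitem{Kel} Lord Kelvin, \emph{Stability of fluid motion: rectilinear motion of viscous fluid between two parallel plates}, Phil. Mag. 24 (1887), 188--196.

\bibitem{LMZ} H. Li, N. Masmoudi and W. Zhao, \emph{Asymptotic stability of two-dimensional Couette flow in a viscous fluid}, arXiv preprint, August 2022.

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Inviscid dynamical structures near Couette flow}, Arch. Ration. Mech. Anal. 200 (2011), 1075--1097.

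\bibitem{MZ1} N. Masmoudi and W. Zhao, \emph{Stability threshold of two-dimensional Couette flow in Sobolev spaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022), 245--325.

\bibitem{MZ2} N. Masmoudi and W. Zhao, \emph{Nonlinear inviscid damping for a class of monotone shear flows in finite channel}, arXiv:2001.08564.

\bibitem{Rue} D. Ruelle, \emph{Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985), 109--115.

\bibitem{Yud} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\bibitem{Low} \emph{Stability and instability of the two-dimensional Couette flow at low Sobolev regularity}, arXiv:2612.51028.

\end{thebibliography}
\end{document}
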